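\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amssymb, mathrsfs}
\usepackage{hyperref}

\newcommand{\B}{{\mathbf B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\qQ}{\operatorname{q}}
\newcommand{\qq}{\mathbin{\sim_{\scriptscriptstyle{\QQ}}}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\xref}[1]{{\rm \ref{#1}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
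\newtheorem{claim}[subsection]{Claim}

\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\renewcommand\theenumi{{\rm (\roman{enumi})}}

\title[Fano index thirteen without Sarkisov links]
{$\QQ$-Fano threefolds of index thirteen\\ without Sarkisov links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prokhorov's theorem that a $\QQ$-Fano threefold of
Fano index $13$ is either $\PP(1,3,4,5)$ or one of two explicit hypersurfaces
of degree $12$ in $\PP(3,4,5,6,7)$. The analysis of Sarkisov links is replaced
by a degree estimate for one family of rational curves.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a \textit{$\QQ$-Fano threefold}, that is, a terminal
$\QQ$-factorial projective threefold of Picard rank $1$ with $-K_X$ ample.
Its \textit{Fano index} $\qQ(X)$ is the largest integer $q$ such that
$-K_X\qq qA$ for some Weil divisor $A$.
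By \cite{Suzuki} and \cite{P10}, the only indices greater than $11$ are
$13$, $17$ and $19$, and the last two occur only for $\PP(2,3,5,7)$ and
$\PP(3,4,5,7)$, respectively. Prokhorov also settled the remaining case.
The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[\cite{P22}]
\label{thm:main}
A $\QQ$-Fano threefold $X$ with $\qQ(X)=13$ is isomorphic either to
$\PP(1,3,4,5)$ or to the hypersurface of degree $12$ in $\PP(3,4,5,6,7)$
defined by one of the polynomials
\begin{enumerate}
\renewcommand\labelenumi{{\rm (\alph{enumi})}}
\renewcommand\theenumi{{\rm (\alph{enumi})}}
\item \label{thm:maina}
$x_5x_7+x_4^3+x_6^2+x_3^4$,
\item \label{thm:mainb}
$x_5x_7+x_4^3+x_6^2$.
\end{enumerate}
Here $\deg x_k=k$.
\end{theorem}

For other descriptions of $\QQ$-Fano threefolds as weighted hypersurfaces see
\cite{P13} and \cite{P16} (large index) and \cite{J1} and \cite{J2}
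(index $1$). A general criterion is given in \cite[Theorem~7.1]{CHJ}.
In Theorem~\ref{thm:main} the Hilbert series of $X$ is known in advance, and the
difficulty is to show that the sections of small degree map $X$ onto a threefold.
In \cite{P22} this is done by constructing a Sarkisov link from $X$ to
$\PP(1,1,2,3)$. That construction goes through the possible centers of the
link one by one. It uses the results of Kawamata and Kawakita on divisorial
contractions, classification results for the indices $7$, $11$ and $17$, and
computer searches for $\QQ$-Fano threefolds with torsion in the class group.

The only result on $\QQ$-Fano threefolds quoted below is the list of the two
numerical types of index $13$ (Proposition~\ref{prop:num}), which is also the
starting point of \cite{P22}. In particular, the characterization of
$\PP(1,3,4,5)$, which \cite{P22} takes from \cite{P10}, is reproved here.

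The argument in the non-toric case is as follows. Take sections
$\varphi_k\in H^0(X,kA)$, $k=3,4,5,6$, with $\varphi_6$ not proportional to
$\varphi_3^2$. They satisfy no relation of degree less than $12$, for reasons
of divisibility. Suppose that they are algebraically dependent.
A comparison of volumes shows that they map $X$ onto a surface, and that a
component $F$ of a general fiber satisfies $-K_X\cdot F\le 13/7$.
Since $3+4+5<13$, the Jacobian of $\varphi_3,\varphi_4,\varphi_5$ is a
derivation of negative degree, and this forces $F$ to be rational.
Then $-K_X\cdot F\ge 2$, a contradiction.

The tools themselves are not new. The use of derivations of negative degree on
a section ring goes back to Mori and Sumihiro \cite{MS} and Wahl \cite{Wahl}.
Volume estimates like Lemma~\ref{lemma:volume} are standard in the explicit
geometry of threefolds, cf.\ \cite{J1}, \cite{CHJ}. For canonically polarized
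threefolds, Bie, Du and Yu \cite[\S~9.2]{BDY} also approach the algebraic
independence of four sections through the fibers of a map onto a weighted
hypersurface. The passage from algebraic independence to the equation of $X$
in Section~\ref{sect:proof} follows the plan of \cite[\S~5]{P22}.

\section{Preliminaries}

\subsection{Notation.}
\label{notation}
The ground field $\Bbbk$ is algebraically closed of characteristic $0$.
We write $\B(X)$ for the list of indices in the basket of a terminal threefold
$X$. The index of every non-Gorenstein point of $X$ occurs in this list
\cite{Reid}.

Let $X$ be a $\QQ$-Fano threefold with $\Cl(X)=\ZZ\cdot A$, where $A$ is ample. Put
\[
\R_m:=H^0(X,mA),\qquad \R:=\bigoplus_{m\ge 0}\R_m,\qquad
\mathrm p_X(t):=\sum_{m\ge 0}(\dim \R_m)\,t^m .
\]
Then $\R$ is a finitely generated domain of dimension $4$ and $X=\Proj \R$.
For $0\neq \varphi\in \R_m$ we denote by $\di(\varphi)\in |mA|$ its divisor of
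zeros. A \textit{relation} between homogeneous elements of $\R$ is a non-zero
quasi-homogeneous polynomial that vanishes on them. Such elements are
algebraically dependent if and only if they satisfy a relation.

The following facts come from computations with the orbifold Riemann--Roch
formula. For $\Cl(X)$, $A^3$ and $\B(X)$ see \cite[Proposition~3.6]{P10}.
For the Hilbert series see \cite{Suzuki} and
\cite[Theorem~1, \S~4 and Table~1]{BS}. These sources work over $\mathbb C$,
and the statement extends to $\Bbbk$ by the Lefschetz principle.

\begin{proposition}
\label{prop:num}
Let $X$ be a $\QQ$-Fano threefold with $\qQ(X)=13$. Then $\Cl(X)=\ZZ\cdot A$
with $-K_X\sim 13A$, and there are two possibilities:
\begin{enumerate}
\item \label{num:hyp}
$A^3=1/210$,\quad $\B(X)=(2,3,3,5,7)$,\quad and
\[
\mathrm p_X(t)=\frac{1-t^{12}}{\prod_{k=3}^{7}(1-t^k)}
=1+t^3+t^4+t^5+2t^6+2t^7+\dots+5t^{12}+\cdots;
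\]
\item \label{num:toric}
$A^3=1/60$,\quad $\B(X)=(3,4,5)$,\quad and
\[
\mathrm p_X(t)=\frac{1}{(1-t)\prod_{k=3}^{5}(1-t^k)}
=1+t+t^2+2t^3+3t^4+4t^5+\cdots.
\]
\end{enumerate}
\end{proposition}

\begin{corollary}
\label{cor:prime}
In case \xref{prop:num}\xref{num:hyp} the unique members $M_k\in |kA|$,
$k=3,4,5$, are three distinct prime divisors.
\end{corollary}

\begin{proof}
Every non-zero effective divisor has class $mA$ with $m\ge 3$.
So an effective divisor of class $3A$, $4A$ or $5A$ is not a sum of two of them.
\end{proof}

\section{The degree of a relation}

\subsection{}
\label{setup}
In this section $X$ is any $\QQ$-Fano threefold with $\Cl(X)=\ZZ\cdot A$ and
$-K_X\sim qA$, $q>0$. Let $N$ be the least integer with $\dim \R_N\ge 2$.

Let $n\in\{1,2\}$, and let $f_1,\dots,f_{n+2}\in\R$ be non-zero homogeneous
elements of positive degrees $a_1,\dots,a_{n+2}$, where $a_1,a_2,a_3$ are
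pairwise coprime. Assume that $f_1,\dots,f_{n+1}$ are algebraically independent
and that $f_1,\dots,f_{n+2}$ are not. Their relations then generate a prime
ideal of height one in a polynomial ring. This ideal is principal, and we denote by
$d$ the degree of its generator.

\begin{proposition}
\label{prop:bound}
In the situation of \xref{setup} the following holds.
\begin{enumerate}
\item \label{bound:1}
If $n=1$, then $d\le a_1a_2a_3/N$.
\item \label{bound:2}
If $n=2$ and $a_1+a_2+a_3<q$, then $d\le \frac q2\, a_1a_2a_3a_4\, A^3$.
\end{enumerate}
\end{proposition}

Put $\rS:=\Bbbk[f_1,\dots,f_{n+2}]\subset \R$ and $Y:=\Proj \rS$.
Then $\dim Y=n$, and the $f_i$ define a dominant rational map
$\Psi: X\dashrightarrow Y$. Choose a birational morphism $\mu: W\to X$ from a
smooth projective threefold such that $\psi:=\Psi\circ\mu$ is a morphism.
The fiber of $\psi$ through a general point $w\in W$ is smooth of dimension
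$3-n$. Let $F$ be its connected component containing $w$.

\begin{lemma}
\label{lemma:volume}
$d\,(\mu^*A)^{3-n}\cdot F\le a_1\cdots a_{n+2}\,A^3$.
\end{lemma}

\begin{proof}
Put $\delta:=d/(a_1\cdots a_{n+2})$. The Hilbert series of $\rS$ is
$(1-t^d)/\prod(1-t^{a_i})$. It has a pole of order $n+1$ at $t=1$. Its other
poles have order at most $n$, because $a_1,a_2,a_3$ are pairwise coprime. Hence
$\dim \rS_l=\delta\, l^n/n!+O(l^{n-1})$.

Take $m>0$ such that $mA$ is Cartier and $\rS_m$ generates
$\bigoplus_l \rS_{lm}$. Then $\rS_m$ embeds $Y$ in a projective space, and a
hyperplane section $H$ satisfies $H^n=\delta m^n$.
The divisors $L:=\mu^*(mA)$ and $D:=\psi^*H$ are nef. Since $\psi$ is given by a
linear subsystem of $|L|$, the class $L-D$ is effective. Therefore
$L^3\ge L^2\cdot D\ge L\cdot D^2$. The cycle $D^n$ is numerically
$H^n$ times a general fiber of $\psi$, and so
\[
m^3A^3=L^3\ \ge\ L^{3-n}\cdot D^n\ \ge\ \delta m^n\, L^{3-n}\cdot F
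=\delta m^3\,(\mu^*A)^{3-n}\cdot F. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lemma:rational}
If $n=2$ and $a_1+a_2+a_3<q$, then $F\simeq\PP^1$.
\end{lemma}

\begin{proof}
Let $V:=\Spec\R$ be the affine cone over $X$, let $o$ be its vertex, and let
$\pi: V\setminus\{o\}\to X$ be the quotient by $\Gm$. Over the smooth locus
$X^\circ\subset X$ the map $\pi$ is the $\Gm$-bundle
\[
V^\circ=\Spec_{X^\circ}\bigoplus_{m\in\ZZ}\OOO_{X^\circ}(mA).
\]
Since $X$ is normal, the ring of regular functions on $V^\circ$ is $\R$.

Fix a nowhere vanishing section of $\OOO_{X^\circ}(K_X+qA)$. Locally it has the
form $\eta\otimes e^q$, where $\eta$ is a nowhere vanishing $3$-form and $e$ is a
generator of $\OOO_{X^\circ}(A)$, that is, a fiber coordinate on $V^\circ$.
The form $e^{q-1}\,\dd e\wedge\pi^*\eta$ does not change when $(e,\eta)$ is replaced
by $(ue,u^{-q}\eta)$ for a local unit $u$ on $X^\circ$, because
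$\dd u\wedge \eta=0$. So these forms glue to a nowhere vanishing $4$-form
$\Omega$ on $V^\circ$, of weight $q$ with respect to $\Gm$.
Define a derivation $\partial:\R\to\R$ by
\[
\dd f_1\wedge \dd f_2\wedge \dd f_3\wedge \dd h=\partial(h)\,\Omega .
\]
By the Jacobian criterion, $\partial(h)=0$ if and only if $h$ is algebraic over
$\Bbbk(f_1,f_2,f_3)$. Thus $\partial\neq 0$, and $\partial(f_i)=0$ for
$i=1,\dots,4$. Comparing weights, we get
\[
\partial(\R_m)\subset \R_{m+a_1+a_2+a_3-q}.
\]
Hence $\partial$ lowers degrees, and so it is locally nilpotent.
Therefore $\exp(t\partial)$ is a non-trivial algebraic action of $\Ga$ on $V$,
and the functions $f_i$ are invariant.

The orbit $\Gamma$ of a general point $v\in V$ is an affine line on which $f_1$
is a non-zero constant. Hence $\Gamma$ avoids $o$ and meets each $\Gm$-orbit in
finitely many points. So $\pi(\Gamma)$ is a rational curve through the general
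point $\pi(v)\in X$, and $\Psi$ is defined and constant on it. The proper transform on
$W$ of its closure passes through $w=\mu^{-1}(\pi(v))$ and lies in a fiber of
$\psi$. Therefore it coincides with $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\xref{prop:bound}]
\ref{bound:1}
Here $\mu(F)$ is a prime divisor through a general point of $X$, say
$\mu(F)\sim mA$. There are only finitely many effective divisors of class $kA$
with $k<N$, so $m\ge N$. Thus $(\mu^*A)^2\cdot F\ge NA^3$, and
Lemma~\ref{lemma:volume} gives the bound.

\ref{bound:2}
The curve $F\simeq \PP^1$ has trivial normal bundle, so $K_W\cdot F=-2$.
Since $X$ is terminal, $K_W\qq\mu^*K_X+E$ with $E$ effective. As $F$ passes
through a general point, $E\cdot F\ge 0$. Hence
\[
q\,\mu^*A\cdot F=-K_W\cdot F+E\cdot F\ge 2,
\]
and Lemma~\ref{lemma:volume} gives the bound.
\end{proof}

\section{Four particular sections}

Now let $\qQ(X)=13$. In case \ref{prop:num}\ref{num:hyp} choose non-zero
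elements $\varphi_k\in\R_k$ for $k=3,4,5$, so that $\di(\varphi_k)=M_k$, and choose
$\varphi_6\in\R_6\setminus \Bbbk\varphi_3^2$.

\begin{proposition}
\label{prop:independent}
In case \xref{prop:num}\xref{num:hyp} the elements
$\varphi_3,\varphi_4,\varphi_5,\varphi_6$ are algebraically independent.
\end{proposition}

\begin{proof}
We first check that they satisfy no relation of degree at most $11$.
In degree $6$ this holds by the choice of $\varphi_6$. In every other degree up
to $7$ there is at most one monomial in $x_3,\dots,x_6$. The polynomials of
degrees $8$, $9$, $10$ and $11$ are, respectively,
\[
\lambda x_3x_5+\nu x_4^2,\qquad
x_3\ell+\nu x_4x_5,\qquad
x_4\ell+\nu x_5^2,\qquad
x_5\ell+\nu x_3x_4^2,
\]
where $\ell=\lambda x_6+\lambda'x_3^2$ and $\lambda,\lambda',\nu\in\Bbbk$.
Put $x_k=\varphi_k$. The first summand vanishes along $M_3$, $M_3$, $M_4$,
$M_5$, respectively. By Corollary~\ref{cor:prime} the monomial in the second
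summand does not. So if the sum is zero, then $\nu=0$. The coefficients
of the first summand then vanish too, because $\R$ is a domain and
$\varphi_6\notin\Bbbk\varphi_3^2$.

The elements $\varphi_3,\varphi_4$ are algebraically independent, since the
rational function $\varphi_3^4/\varphi_4^3$ has divisor $4M_3-3M_4\neq0$ and so
is not constant. We have $N=6$. If $\varphi_3,\varphi_4,\varphi_5$ were
dependent, Proposition~\ref{prop:bound}\ref{bound:1} would give a relation of
degree at most $3\cdot4\cdot5/6=10$. So they are independent.
If $\varphi_3,\dots,\varphi_6$ were dependent, then, as $3+4+5<13$,
Proposition~\ref{prop:bound}\ref{bound:2} would give a relation of degree at most
\[
\frac{13}{2}\cdot\frac{3\cdot4\cdot5\cdot6}{210}=\frac{78}{7}<12.
\]
This has also been excluded.
\end{proof}

The same argument recovers \cite[Theorem~1.4(iii)]{P10}.

\begin{proposition}
\label{prop:toric}
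In case \xref{prop:num}\xref{num:toric} we have $X\simeq\PP(1,3,4,5)$.
\end{proposition}

\begin{proof}
Choose $0\neq\varphi_1\in\R_1$ and $\varphi_k\in\R_k\setminus\varphi_1\R_{k-1}$
for $k=3,4,5$. The divisor $\di(\varphi_1)$ is prime, and no monomial in
$\varphi_3,\varphi_4,\varphi_5$ vanishes along it. So an irreducible relation
between the four elements must contain at least two monomials not divisible by
$x_1$. Consequently $\varphi_1,\varphi_3$ are algebraically independent, and the
four elements satisfy no relation of degree less than $8$.

Here $N=3$ and $A^3=1/60$. Apply Proposition~\ref{prop:bound} first to
$\varphi_1,\varphi_3,\varphi_4$ and then to
$\varphi_1,\varphi_3,\varphi_4,\varphi_5$. The two bounds are $4$ and $13/2$, so
the four elements are algebraically independent. The subalgebra they generate
has Hilbert series $\mathrm p_X(t)$, and therefore it is all of $\R$.
\end{proof}

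\section{Proof of Theorem~\xref{thm:main}}
\label{sect:proof}

By Proposition~\ref{prop:toric} we may assume that $X$ is as in
\ref{prop:num}\ref{num:hyp}. Let $\varphi_3,\dots,\varphi_6$ be as in
Proposition~\ref{prop:independent}, and choose
$\varphi_7\in\R_7\setminus\Bbbk\varphi_3\varphi_4$.
Since $\dim\R_{12}=5$, that proposition shows that
\[
\varphi_3\varphi_4\varphi_5,\quad \varphi_4^3,\quad \varphi_6^2,\quad
\varphi_3^2\varphi_6,\quad \varphi_3^4
\]
is a basis of $\R_{12}$. Expand $\varphi_5\varphi_7$ in this basis. After
subtracting a multiple of $\varphi_3\varphi_4$ from $\varphi_7$, we obtain a
relation
\[
\Upsilon=x_5x_7+c\,x_4^3+Q(x_6,x_3^2),
\]
where $c\in\Bbbk$ and $Q$ is a binary quadratic form.

\begin{claim}
\label{claim:c}
$c\neq0$.
\end{claim}

\begin{proof}
Otherwise, factoring $Q$, we write $\varphi_5\varphi_7\neq 0$ as a product of two
elements of $\R_6$. One of them, say $h$, vanishes along the prime divisor
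$M_5$. Then $\di(h)-M_5\in|A|$, which is impossible since $\R_1=0$.
\end{proof}

\begin{claim}
\label{claim:ring}
$\R\simeq\Bbbk[x_3,\dots,x_7]/(\Upsilon)$.
\end{claim}

\begin{proof}
By Proposition~\ref{prop:independent} the kernel of the homomorphism
$\Bbbk[x_3,\dots,x_7]\to\R$, $x_k\mapsto\varphi_k$, is a prime ideal of height one.
It contains $\Upsilon$. This polynomial is irreducible: it is linear in $x_7$ with
leading coefficient $x_5$, and it is not divisible by $x_5$ by
Claim~\ref{claim:c}. So the kernel is $(\Upsilon)$. The image then has Hilbert
series $(1-t^{12})/\prod_{k=3}^7(1-t^k)=\mathrm p_X(t)$, and hence it is all of $\R$.
\end{proof}

Thus $X$ is the hypersurface $\{\Upsilon=0\}\subset\PP(3,4,5,6,7)$.

\begin{claim}
\label{claim:x6}
The monomial $x_6^2$ occurs in $\Upsilon$.
\end{claim}

\begin{proof}
Otherwise the point $P=(0:0:0:1:0)$ lies on $X$. Let $r$ be the index of $K_X$
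at $P$. Since $\B(X)=(2,3,3,5,7)$, we have $r\in\{1,2,3,5,7\}$, and $-210K_X$ is an
ample Cartier divisor. For $m=r+210\,l$ with $l\gg0$, the sheaf $\OOO_X(-mK_X)$ is
globally generated and is invertible near $P$. So some element of $\R_{13m}$ does
not vanish at $P$. But $13m\equiv r\not\equiv0\pmod 6$. Hence no monomial of degree
$13m$ is a power of $x_6$, and all these monomials vanish at $P$.
This contradicts Claim~\ref{claim:ring}.
\end{proof}

By Claim~\ref{claim:x6}, a substitution $x_6\mapsto x_6+\lambda x_3^2$ brings
$\Upsilon$ to the form
\[
x_5x_7+c\,x_4^3+b\,x_6^2+b'x_3^4,\qquad bc\neq0 .
\]
Rescaling $x_3$, $x_4$ and $x_6$ gives \ref{thm:main}\ref{thm:maina} if $b'\neq0$,
and \ref{thm:main}\ref{thm:mainb} if $b'=0$.
Theorem~\ref{thm:main} is proved. \qed

\end{document}
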